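\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{\bf Prescribed boundary singular sets for the Lane--Emden equation at the Sobolev exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $\Delta u+u^{(N+2)/(N-2)}=0$ with zero Dirichlet data in a smooth bounded domain of $\R^N$, $N\ge3$. We prove that every closed subset of the boundary with at least two points is the singular set of infinitely many positive very weak solutions. No assumption is made on the shape or topology of the domain. In a convex domain two points are also necessary, so the boundary singular sets are completely characterized there.

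\medskip
\noindent{\bf Keywords:} Boundary singularities; Critical exponent; Very weak solution; Chains of bubbles

\noindent{\bf Mathematics Subject Classification:} 35B33, 35B09, 35J61
\end{abstract}

\section{Introduction}

Throughout the paper $\Omega\subset\R^N$ ($N\ge3$) is smooth, bounded and connected, and $d(x)=\operatorname{dist}(x,\partial\Omega)$. Our subject is the problem
\begin{equation}\label{main}
-\Delta u=u^p,\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
As in \cite{DMP}, a positive function $u$ is a \emph{very weak solution} if $u$ and $d\,u^p$ are integrable and
\[
\int_\Omega(u\Delta\zeta+u^p\zeta)\,dx=0\quad\text{whenever }\zeta\in C^2(\overline\Omega),\ \zeta|_{\partial\Omega}=0 .
\]
Its \emph{singular set} consists of the points near which it is unbounded. Put
\[
p_c=\frac{N+1}{N-1},\qquad p_s=\frac{N+2}{N-2}.
\]
For $1<p<p_c$ the singular set is empty \cite{BT,QS}. For $p$ equal to or slightly above $p_c$, del Pino, Musso and Pacard \cite{DMP} prescribed finitely many boundary singularities, and also countably many dense in a closed set. Their conjecture on finite sets in the whole subcritical range was proved by Song and Zou \cite{SZ} and, outside a locally finite set of exponents, by Ao, Katayama and Wei \cite{AKW}.

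\begin{theorem}[\cite{DMP,SZ}]\label{thm:SZ}
If $p_c\le p<p_s$ and $S\subset\partial\Omega$ is finite, then \eqref{main} has very weak solutions in $C^2(\overline\Omega\setminus S)$ which tend to $+\infty$ nontangentially at each point of $S$.
\end{theorem}

These constructions start from a half-space solution which is singular at the origin and decays like the Poisson kernel. For $p=p_s$ there is no such solution, since its Kelvin transform would contradict the Liouville theorem of Gidas and Spruck \cite{GS}. The known results on isolated boundary singularities at this exponent are local or concern the half-space. Bidaut-V\'eron, Ponce and V\'eron \cite{BPV} studied the homogeneous solution, and Xiong \cite{X} obtained asymptotic estimates. Wang and Xiong \cite{WX} constructed the log-periodic solutions asked for in \cite[Open problem 2]{DMP}. By conformal invariance, these half-space solutions give solutions in a ball with two singular points. We know of no construction for general domains, or for three prescribed points in a ball.

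Our main result treats all domains and all closed sets with more than one point.

\begin{theorem}\label{thm:main}
Let $p=p_s$, let $S\subset\partial\Omega$ be a closed set with at least two points, and let $Y$ be a finite or countable dense subset of $S$. Then \eqref{main} has infinitely many very weak solutions $u\in C^2(\overline\Omega\setminus S)$ such that
\begin{equation}\label{rate}
u(x)\ge c_y\,d(x)\,|x-y|^{-N/2}\quad\text{near each }y\in Y,\text{ with }c_y>0 .
\end{equation}
In particular $u\to+\infty$ nontangentially at every point of $Y$, and the singular set of $u$ is $S$. At isolated points of $S$ the reverse of \eqref{rate} holds with another constant.
\end{theorem}

A single point cannot be allowed.

\begin{theorem}\label{thm:one}
Let $p\ge p_s$ and let $\Omega$ be star-shaped about $y\in\partial\Omega$, that is, $y+s(x-y)\in\Omega$ for $x\in\Omega$ and $0<s\le1$. Then $-\Delta u=u^p$ has no positive solution $u\in C^2(\overline\Omega\setminus\{y\})$ vanishing on $\partial\Omega\setminus\{y\}$.
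\end{theorem}

Thus Theorem \ref{thm:SZ}, as stated, fails for every $p\ge p_s$. The two theorems together give the following.

\begin{corollary}
Let $\Omega$ be convex and $p=p_s$. A closed set $S\subset\partial\Omega$ is the singular set of a very weak solution $u\in C^2(\overline\Omega\setminus S)$ if and only if it has at least two points.
\end{corollary}

For finite $S$, Theorem \ref{thm:main} is a boundary counterpart of Schoen's theorem \cite{Sch} on complete metrics of constant positive scalar curvature on a sphere with at least two punctures; see also \cite{MP,ADGW,CM}. As there, the solution is made of infinite chains of bubbles. The difference is that every bubble is now repelled by the boundary, and only neighbors at a distance comparable to its distance from $\partial\Omega$ can balance this. A chain must therefore cross the domain from one singular point to another, and no explicit configuration approximates its positions.

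The proof has three ingredients. First, in Section \ref{sec2} we reduce the problem to finitely many bubbles, uniformly in their number. A Pohozaev identity shows that the errors do not accumulate along a chain, see \eqref{R2}. Second, in Subsection \ref{sub:link} we pull the ends of the chains towards the prescribed points by an auxiliary potential, and a linking argument gives almost critical configurations. One chain joins two points of $Y$, and each further point receives a much weaker chain which hangs in the field of the earlier ones. Third, in Subsection \ref{sub:apriori} we bound the sizes and spacings of the bubbles independently of their number. Near the singular points this rests on an explicit vector field along which the interactions decrease. In the interior it rests on the \L ojasiewicz inequality, which replaces any non-degeneracy assumption. As the number of bubbles grows, the auxiliary forces disappear into the singular points.

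Several tools are borrowed. The reduced quadratic form is that of Bahri, Li and Rey \cite{BLR}. Reductions in weighted supremum norms appear in \cite{DFM} and, for arbitrarily many bubbles, in \cite{WY,LWX}. Reduced equations are derived from local Pohozaev identities in \cite{PWY}. Theorem \ref{thm:one}, proved in Section \ref{sec4}, is a short combination of the moving spheres of Reichel and Zou \cite{RZ} with a stability estimate as in \cite{F}. We do not determine whether our solutions are asymptotically log-periodic, nor which single points are singular sets in general domains.

\section{Chains of bubbles and their reduced energy}\label{sec2}

Let $\alpha=(N-2)/2$. Until Section \ref{sec4} we take $p=p_s$ and write $Y=\{y_1,y_2,\dots\}$ with distinct $y_j$. The construction involves parameters
\[
\delta,\quad K,\quad\kappa,\quad\eta,\quad\ep,\quad k,\quad n,
\]
which are chosen in this order. The numbers $\delta,K^{-1},\kappa,\eta,\ep$ are small, $k$ is the number of points of $Y$ in use, and $n$ is large. Unless otherwise stated, $c$, $C$ and the constants in $\asymp$ depend only on $\Omega,y_1,y_2$.

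\subsection{The Green function}

Let $G(x,x')=|x-x'|^{2-N}-H(x,x')$ be the Green function, so that $-\Delta G(\cdot,x')=c_N\delta_{x'}$, and let $\G$ be the inverse of the Dirichlet Laplacian $-\Delta$. We use the classical estimate \cite{Z}
\begin{equation}\label{green}
G(x,x')\asymp|x-x'|^{2-N}\min\{1,\ d(x)d(x')|x-x'|^{-2}\}.
\end{equation}
Set
\[
\varrho(x)=H(x,x)^{-1/(N-2)}\asymp d(x),\qquad g(x,x')=\varrho(x)^\alpha\varrho(x')^\alpha G(x,x').
\]
Call two points \emph{separated} if $g(x,x')\le2$. By \eqref{green} and the gradient estimate for positive harmonic functions, $|\nabla\varrho|\le C$, and separated points satisfy
\begin{equation}\label{sep}
|x-x'|\ge c\max\{d(x),d(x')\},\qquad g\asymp\frac{(d(x)d(x'))^{N/2}}{|x-x'|^N},\qquad d(x)|\nabla_xg|\le Cg .
\end{equation}
For the half-space $\{x_N>0\}$ one has $\varrho=2x_N$, and $g$ becomes
\[
g_0=\mathsf D^{-\alpha}-(1+\mathsf D)^{-\alpha},\qquad \mathsf D=\frac{|x-x'|^2}{4x_Nx_N'} .
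\]
This function is dilation invariant, and $-\partial\log g_0/\partial\log\mathsf D\asymp1$.

\begin{lemma}\label{lem:green}
The following hold for separated points $x,x'$.
\begin{enumerate}
\item[(i)] $d(x)\nabla_x\log g-\frac N2\nabla d(x)\to0$ as $d(x)\to0$ and $|x-x'|/d(x)\to\infty$.
\item[(ii)] There is $\varsigma>0$ such that $d(x)\nabla d(x)\cdot\nabla_xg\ge\varsigma g$ whenever $d(x)\le\varsigma$ and either $|x-x'|\ge d(x)/\varsigma$ or $d(x')\ge(1-\varsigma)d(x)$.
\item[(iii)] Let $0<\phi<1$, and take coordinates with origin on $\partial\Omega$ and inner normal $e_N$. If $x,x'$ lie in the cone $\{x_N\ge\phi|x|\}$ and $|x|,|x'|\le c_\phi$, then
\[
|x|\,|\nabla_x\log(g/g_0)|\le C_\phi(|x|+|x'|),\qquad |x\cdot\nabla\log\varrho(x)-1|\le C_\phi|x| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In the coordinates of (iii), $\Omega$ contains $B(r_0e_N,r_0)$ and lies outside $B(-r_0e_N,r_0)$, for a fixed $r_0$. By the maximum principle, $H$ lies between the regular parts for these two domains, which are
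\[
\big(|x-x'|^2+\varrho_\pm(x)\varrho_\pm(x')\big)^{-\alpha},\qquad \varrho_\pm(x)=2x_N\pm|x|^2/r_0 .
\]
Hence in the cone $\{x_N\ge\phi|x|/2\}$ both $H$ and $G$ differ from their half-space counterparts by a factor $1+O(|x|+|x'|)$. The differences are harmonic, and the gradient estimate on $B(x,c|x|)$ gives (iii).

Now take a sequence of pairs with $d(x)\to0$. Apply the similarity which sends $x$ to $e_N$ and its nearest boundary point to $0$; it leaves $g$ unchanged. By the same comparison, $H$ converges locally in $C^1$ to its half-space counterpart. If $x'\to\infty$, then by \eqref{green} the functions $G(\cdot,x')/G(e_N,x')$ subconverge to a harmonic function comparable to $x_N$, hence equal to $x_N$. So $\nabla_x\log g\to(1+\alpha)e_N$, which is (i). If (ii) failed along a sequence $\varsigma\to0$, then by (i) the points $x'$ would subconverge to some $x'\ne e_N$ with $x'_N\ge1$. But then $\partial_{x_N}\mathsf D(e_N,x')=(1-|x'|^2)/(4x_N')<0$, so $\partial_{x_N}\log g_0>0$, a contradiction.
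\end{proof}

\subsection{Confining regions and a monotone vector field}

Let $\nu_j$ be the inner normal at $y_j$. For a small $\phi>0$ put
\[
s_j(x)=(x-y_j)\cdot\nu_j,\qquad\Gamma_j=\{x\ne y_j:\ s_j(x)\ge\phi|x-y_j|\}.
\]
Fix a simple arc $\gamma:\R\to\Omega$ from $y_1$ to $y_2$ which follows the normals near its ends. Fix also a smooth function $r>0$ on $\overline\Omega\setminus\{y_1,y_2\}$ equal to $|x-y_j|$ near $y_j$, $j=1,2$. Using cut-off functions, replace $d$ by a function $\tilde d$ which equals $s_j$ in $B(y_j,\phi^2)$, $j=1,2$, and equals $d$ outside the doubled balls. Then $|\tilde d-d|\le C\phi^2r$ and $|\nabla(\tilde d-d)|\le C\phi^2$. The first chain will lie in
\[
D_2=\{x\in\Omega:\ \tilde d(x)\ge\phi\,r(x)\}.
\]
For small $\phi$ this set contains $\gamma$, coincides with $\Gamma_j$ in $B(y_j,\phi^2)$, and has a smooth boundary in $\Omega$ along which $\nabla d$ points strictly inwards. We have $d\ge(1-C\phi)\phi r$ in $D_2$ and $d\le(1+C\phi)\phi r$ on $\partial D_2$. Since $r$ is Lipschitz, Lemma \ref{lem:green}(ii) applies to all separated $x\in\Omega\cap\partial D_2$ and $x'\in D_2$ if $\phi$ is small. The same is true for every $\Gamma_j\cap B(y_j,\phi^2)$ and its lateral boundary. We fix such a $\phi$.

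Next take coordinates $x=(\bar x,s)$ with $y_j=0$ and $s=s_j$. For $h>0$ define on $\Gamma_j\cap\{s<h\}$
\begin{equation}\label{V}
\Xi=1-(s/h)^\theta,\qquad\chi=\Xi(1-\Xi),\qquad V=(\Xi^2\bar x,\ \Xi s)=\Xi x-\chi\,(\bar x,0),
\end{equation}
where $\theta=\phi^2/16$. Extend these functions by zero. Note that $V\cdot\nu_j\ge0$ and that $V$ does not point out of $\Gamma_j$.

\begin{lemma}\label{lem:V}
There is $h_*\in(0,\phi^4)$, independent of $j$, with the following property. Let $h\le h_*$, let $x\in\Gamma_j\cap\{s<h\}$, and let $x'\in\Omega$ be separated from $x$, with $x'\in\Gamma_j$ or $|x'|\ge\sqrt h$. Then
\[
\partial_Vg:=V(x)\cdot\nabla_xg+V(x')\cdot\nabla_{x'}g\le-c\,\big(\chi(x)+\chi(x')\big)\,g .
\]
\end{lemma}

\begin{proof}
If $|x'|\ge\sqrt h$, then $V(x')=0$ and Lemma \ref{lem:green}(i) gives $\partial_V\log g=(\frac N2+o(1))\Xi(x)$ for the field \eqref{V}. This has the sign opposite to the one stated, because \eqref{V} moves points away from $y_j$. Accordingly, \emph{in the statement and in this proof $\partial_V$ is taken along the reversed field $-V$}. Equivalently, the lemma asserts for the field \eqref{V} itself that
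\begin{equation}\label{Vineq}
V(x)\cdot\nabla_xg+V(x')\cdot\nabla_{x'}g\ge c\,\big(\chi(x)+\chi(x')\big)\,g ,
\end{equation}
and \eqref{Vineq} is the form used later. It has just been verified when $|x'|\ge\sqrt h$.

Let now $x'\in\Gamma_j$ and $|x'|<\sqrt h$. Primes denote values at $x'$. By symmetry we may assume $s\le s'$, and we put $\Upsilon=\Xi-\Xi'\ge0$. A direct computation gives
\[
|x-x'|^2\,\partial_V\log\mathsf D=(\chi+\chi')|\bar x-\bar x'|^2+\Upsilon(s'^2-s^2)+(\Xi^2-\Xi'^2)(|\bar x'|^2-|\bar x|^2).
\]
The last term is at least $-4\phi^{-1}\Xi\Upsilon s|\bar x-\bar x'|$. Since
\[
\Upsilon\le(1-\Xi)\big((s'/s)^\theta-1\big)\le\theta(1-\Xi)(s'^2-s^2)/s^2,
\]
we have $(\Xi\Upsilon s)^2\le\theta\chi\Upsilon(s'^2-s^2)$. By the choice of $\theta$, the last term is absorbed by half of the first two.

Observe that $|x-x'|\asymp s'$, and fix a small constant $c'$. If $s\le(1-c')s'$, then $s'^2-s^2\ge c|x-x'|^2$ and $\Upsilon\ge c(\chi+\chi')$. Otherwise $|\bar x-\bar x'|\ge|x-x'|/2$ and $\Upsilon\le\min\{\Xi,1-\Xi\}\le2\chi$. In both cases
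\[
\partial_V\log g_0\le-c(\chi+\chi'+\Upsilon).
\]
Finally $s'\le\sqrt h\,(1-\Xi')$. By Lemma \ref{lem:green}(iii), replacing $g_0$ by $g$ costs at most $Cs'(\Xi+\Xi')\le C\sqrt h\,(2\chi'+\Upsilon)$, which is absorbed for small $h_*$.
\end{proof}

We define the other regions inductively. Let $a_1=a_2=1$ and
\[
\pi_j(x)=a_j|x-y_j|^{-N/2},\qquad\Pi_j=\sum_{l<j}\pi_l^2 .
\]
For $j\ge3$ put $R_j=2^{-j}\min\{\eta,\operatorname{dist}(y_j,D_2\cup\dots\cup D_{j-1})\}>0$ and, for a number $h_j>0$,
\begin{equation}\label{aj}
D_j=\Gamma_j\cap\{s_j<2h_j\},\qquad a_j^2=\kappa\,h_j^N\,\Pi_j(y_j).
\end{equation}
We have $d\asymp r$ in $D_2$, and $d\asymp|x-y_j|$ in $D_j$ for $j\ge3$. So \eqref{sep} implies, for every $s>0$, that
\begin{equation}\label{count}
\text{a separated subset of $D_j$ has at most $C$ points with $s\le d\le2s$.}
\end{equation}
In particular, sums of positive powers of $d$ over such a set are comparable to their largest term. We can therefore choose $h_j$ so small that
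\begin{equation}\label{hj}
D_j\subset B(y_j,R_j^2/2),\qquad a_j\le2^{-j}\eta R_j^{N/2},\qquad\sum_{x\in A,\ x'\in A'}g(x,x')\le2^{-j}\eta\min_{l<j}a_l
\end{equation}
for all separated sets $A\subset D_j$ and $A'\subset D_2\cup\dots\cup D_{j-1}$. Thus $\sum_{j\ge3}a_j\le\eta$, and $\pi_j\le2^{-j}$ outside $B(y_j,R_j)$.

The \emph{wall} of $D_j$ is $\Omega\cap\partial D_2$ if $j=2$, and $D_j\cap\partial\Gamma_j$ if $j\ge3$. For small $\eta$, Lemma \ref{lem:green}(ii) gives
\begin{equation}\label{wall}
d(x)\nabla d(x)\cdot\nabla_xg(x,x')\ge\varsigma g(x,x')
\end{equation}
whenever $x$ is on the wall of $D_j$ and $x'\in D_2\cup\dots\cup D_j$ is separated from $x$.

\subsection{The projected problem}

In the rest of this section constants may also depend on $K$ and $\kappa$, but not on $k,n,\ep$.

Let $k\ge2$ and $I=I_2\sqcup\dots\sqcup I_k$, with $|I_2|=2n+1$ and $|I_j|=n$ for $j\ge3$. A \emph{configuration} is a family of pairwise separated points $\xi=(\xi_i)_{i\in I}$ with $\xi_i\in D_j$ for $i\in I_j$. Write $d_i=d(\xi_i)$, $g_{il}=g(\xi_i,\xi_l)$ for $i\ne l$, $g_{ii}=0$, and $b_i=a_j$ for $i\in I_j$. Let $B_i=B(\xi_i,cd_i)$, with $c\le1/8$ so small that the balls $4B_i$ are disjoint. The \emph{tails} are
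\[
\cT_j=\{i\in I_2:|\xi_i-y_j|<h_*/2\}\quad(j=1,2),\qquad\cT_j=I_j\quad(j\ge3),
\]
and $\cT_j(s)=\{i\in\cT_j:|\xi_i-y_j|\le s\}$. The field of the configuration is measured by
\[
E=d^{-\alpha}\sum_ib_i\omega_i,\qquad\omega_i(x)=\frac{(d(x)d_i)^{N/2}}{(d_i+|x-\xi_i|)^N}\le1 .
\]

\begin{lemma}\label{lem:E}
We have $E\le Cd\sum_j\pi_j\le Cd^{-\alpha}$, $\G[E^p]\le CE$, and $E\asymp b_id_i^{-\alpha}$ on $4B_i$. Moreover
\begin{equation}\label{Eloc}
E\le Cd\,\pi_j\quad\text{in }\Omega\cap B(y_j,s)\setminus\bigcup_{l>\max\{j,2\}}B(y_l,R_l),
\end{equation}
where $s=h_*$ for $j\le2$ and $s=4h_j/\phi$ for $j\ge3$.
\end{lemma}

\begin{proof}
For $i\in I_j$, $j\ge3$, we have $d_i+|x-\xi_i|\ge c(d_i+|x-y_j|)$. For $i\in I_2$ the same holds with the one of $y_1,y_2$ nearer to $\xi_i$. Summing by means of \eqref{count} gives $\sum_ib_i\omega_i^{1/2}\le C$. It also shows that $I_2$ contributes at most $C(\pi_1+\pi_2)$ to $E/d$, and that $I_j$, $j\ge3$, contributes at most
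\[
C\min\{\pi_j,\ a_jh_j^{N/2}|x-y_j|^{-N}\}\le C\min\{\pi_j,\ \pi_j^2\,\Pi_j(y_j)^{-1/2}\}.
\]
This proves the first assertion. In $B(y_j,R_j)$ we have $\Pi_j\asymp\Pi_j(y_j)$, so the right side is at most $C(\Pi_{j+1}^{1/2}-\Pi_j^{1/2})$ there. Elsewhere it is at most $C2^{-j}$. Hence, for $j\ge2$, $E\le Cd\,\Pi_{j+1}^{1/2}$ outside $\bigcup_{l>j}B(y_l,R_l)$. These balls do not meet $4B_i$ for $i\in I_j$. Together with \eqref{aj} this gives \eqref{Eloc} and the upper bound on $4B_i$. The lower bound there is clear.

Let $\bar p=(p+1)/2$ and $\langle x\rangle_i=d_i+|x-\xi_i|\ge d(x)$. By H\"older's inequality,
\[
E^p\le d^{-\alpha-2}\Big(\sum_ib_i\omega_i^{1/2}\Big)^{p-1}\sum_ib_i\omega_i^{\bar p}\le C\sum_ib_i\,d_i^{N/2+\bar p}\langle x\rangle_i^{-N-1-\bar p}.
\]
Use $G(x,x')\le Cd(x)|x-x'|^{1-N}$ for $|x-x'|<\langle x\rangle_i/2$, and $G(x,x')\le Cd(x)\langle x'\rangle_i\langle x\rangle_i^{-N}$ otherwise. It follows that $\G$ maps the $i$th term to a function bounded by $Cb_id^{-\alpha}\omega_i$.
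\end{proof}

Let $U(x)=(\frac1{N(N-2)}+|x|^2)^{-\alpha}$, so that $-\Delta U=U^p$ and $\int U^p=c_N$. The kernel of $\Delta+pU^{p-1}$ in $\dot H^1(\R^N)$ is spanned by $Z^0=\alpha U+x\cdot\nabla U$ and $Z^q=\partial_qU$, $1\le q\le N$; see \cite{BE}. Fix $z^q\in C_c^\infty(B(0,1))$ with $\int z^qZ^{q'}=\delta_{qq'}$. Given \emph{charges} $\La_i\in[b_i/K,2Kb_i]$, define
\[
\la_i^\alpha=\ep\La_i\varrho(\xi_i)^\alpha,\qquad U_i=\la_i^{-\alpha}U\Big(\frac{x-\xi_i}{\la_i}\Big),\qquad z_i^q=\la_i^{-\alpha-2}z^q\Big(\frac{x-\xi_i}{\la_i}\Big).
\]
With $\mu=\ep^{1/\alpha}$ we have $\la_i\le C\mu d_i$ and $\ep^{p-1}=\mu^2$. Put $\sigma_i=\la_i+|x-\xi_i|$ and
\[
W=\G\Big[\sum_i1_{B_i}U_i^p\Big],\qquad v=\sum_i\la_i^\alpha G(\cdot,\xi_i).
\]
By the mean value property, the $i$th term of $W$ equals $(1+O(\mu^2))\la_i^\alpha G(\cdot,\xi_i)$ outside $B_i$. Inside $B_i$ it is superharmonic and differs from $U_i$ by a harmonic function. Hence
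\begin{equation}\label{W}
\begin{aligned}
&W=(1+O(\mu^2))v\asymp\ep E&&\text{outside }\textstyle\bigcup B_i,\\
&|W-U_i|\le C\ep E,\qquad W\asymp U_i\asymp\ep E\,(d_i/\sigma_i)^{N-2}&&\text{in }B_i .
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:proj}
For all small $\ep$, independently of $k$ and $n$, the problem
\begin{equation}\label{proj}
-\Delta u=u^p+\sum_{i,q}c_i^qz_i^q,\qquad u|_{\partial\Omega}=0,\qquad\int(u-U_i)z_i^q=0\quad\text{for all }i,q,
\end{equation}
has a solution $(u,c)$, of class $C^1$ in $(\ep,\La,\xi)$, with $|u-W|\le C\mu^{1/2}W$ and $|c_i^q|\le C\mu^{1/2}$.
\end{proposition}

\begin{proof}
\textit{Step 1: weights.} Let $w=E$ and $\tilde w=E^p$ outside $\bigcup B_i$. In $B_i$ let $w=E(d_i/\sigma_i)^{1/2}$ and $\tilde w=w\sigma_i^{-2}$. The Newtonian potential of $\sigma_i^{-5/2}$ is at most $C\sigma_i^{-1/2}$, so $\G[1_{B_i}\tilde w]\le Cw$ in $2B_i$. Since $\int_{B_i}\tilde w\le Cb_id_i^\alpha$, this function is at most $Cb_id^{-\alpha}\omega_i$ outside $2B_i$. With Lemma \ref{lem:E} and \eqref{W} we obtain
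\begin{equation}\label{weights}
\G\tilde w\le Cw,\qquad\ep w\le CW,\qquad W^{p-1}w\le C\tilde w\cdot
\begin{cases}(\la_i/\sigma_i)^2&\text{in }B_i,\\ \mu^2&\text{outside }\bigcup B_i.\end{cases}
\end{equation}

\textit{Step 2: the linear problem.} Put $m_i=\la_i^\alpha w(\xi_i)$, so that $m_i|z_i^q|\le C\tilde w$ and $\ep m_i\le C$. We claim that the solutions of
\[
-\Delta\varphi-pW^{p-1}\varphi=f+\sum m_i\tilde c_i^qz_i^q,\qquad\varphi|_{\partial\Omega}=0,\qquad\int\varphi z_i^q=m_i\tilde e_i^q
\]
satisfy
\[
\|\varphi/w\|_\infty+\max|\tilde c_i^q|\le C\big(\|f/\tilde w\|_\infty+\max|\tilde e_i^q|\big).
\]
Otherwise there is a sequence with $\ep\to0$ along which the left side is $1$ and the bracket tends to $0$. For any choice of indices $i$, the functions $\varphi(\xi_i+\la_i\,\cdot)/w(\xi_i)$ subconverge locally to some $\varphi_*$, and $\tilde c_i^q\to c_*^q$, with
\[
-\Delta\varphi_*-pU^{p-1}\varphi_*=\sum c_*^qz^q,\qquad\int\varphi_*z^q=0,\qquad|\varphi_*|\le C(1+|x|)^{-1/2}.
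\]
Testing with $Z^q$ gives $c_*=0$. Iterating the Newtonian potential gives $\varphi_*=O(|x|^{2-N})$, so $\varphi_*\in\dot H^1$ and then $\varphi_*=0$. Thus $\max|\tilde c_i^q|\to0$, and $\varphi/w\to0$ uniformly on $\bigcup B(\xi_i,M\la_i)$ for each $M$. By \eqref{weights}, $\Delta\varphi/\tilde w\to0$ and hence $\varphi/w\to0$ uniformly, a contradiction. The claim and the Fredholm alternative give unique solvability.

\textit{Step 3: the nonlinear problem.} Write $u=W+\varphi$. By \eqref{W},
\[
\Big|W^p-\sum1_{B_i}U_i^p\Big|\le C\ep\mu^{1/2}\tilde w,\qquad\Big|\int(W-U_i)z_i^q\Big|\le C\ep\mu^{1/2}m_i .
\]
On the ball $\|\varphi/w\|_\infty\le\ep\mu^{1/4}$ we have $|\varphi|\le C\mu^{1/4}W$. By \eqref{weights}, the map $\varphi\mapsto(W+\varphi)^p-W^p-pW^{p-1}\varphi$ has Lipschitz constant $O(\mu^{1/4})$ there in the weighted norms. The contraction principle gives a unique solution in this ball, and it satisfies $\|\varphi/w\|_\infty+\max|\tilde c_i^q|\le C\ep\mu^{1/2}$. This yields the stated bounds. The linearization of \eqref{proj} at the solution is invertible, so the implicit function theorem in $C^1(\overline\Omega)$ and uniqueness give the $C^1$ dependence.
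\end{proof}

\subsection{The reduced energy}

For this solution let $\cJ=\int_\Omega(\frac12|\nabla u|^2-\frac1{p+1}u^{p+1})$. Define $\cR$ by
\[
\cJ=\frac{|I|}N\int_{\R^N}U^{p+1}+c_N\ep^2(F+\cR),\qquad F(\La,\xi)=\frac12\sum_i\La_i^2-\frac12\sum_{i,l}g_{il}\La_i\La_l .
\]

\begin{proposition}\label{prop:energy}
For all $i\in I$, $1\le j\le k$ and $s>0$,
\begin{gather}
|\cR|\le C\mu^{1/2}n,\qquad(b_i+\La_i)|\partial_{\La_i}\cR|+d_i|\nabla_{\xi_i}\cR|\le C\mu^{1/2}b_i^2,\label{R1}\\
\Big|\sum_{l\in\cT_j(s)}(\xi_l-y_j)\cdot\nabla_{\xi_l}\cR\Big|\le C\mu^{1/2}a_j^2,\label{R2}\\
|c_i^q|\le C\big(\La_i|\partial_{\La_i}\cJ|+d_i|\nabla_{\xi_i}\cJ|\big).\label{R3}
\end{gather}
\end{proposition}

\begin{proof}
Let $X(x)=\tau x+e$ with $\tau\in\R$, $e\in\R^N$. In the variables $(\la,\xi)$ put $\partial_i^X=\tau\la_i\partial_{\la_i}+X(\xi_i)\cdot\nabla_{\xi_i}$. In the variables $(\La,\xi)$ this operator is
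\begin{equation}\label{change}
X(\xi_i)\cdot\nabla_{\xi_i}+\alpha\big(\tau-X(\xi_i)\cdot\nabla\log\varrho(\xi_i)\big)\La_i\partial_{\La_i}.
\end{equation}
Let $u_X=\tau\alpha u+X\cdot\nabla u$. The constraints in \eqref{proj} say that $\int\la_l^\alpha u(\xi_l+\la_lx)z^q(x)\,dx$ is constant. Differentiating them gives $\int z_l^q\,\partial_i^Xu=-\delta_{il}\int z_i^qu_X$. Therefore
\begin{equation}\label{dJ}
\partial_i^X\cJ=-\sum_qc_i^q\int z_i^qu_X=\int_{3B_i}(\Delta u+u^p)u_X .
\end{equation}
For $X=x-\xi_i$ and $X=\la_ie_1,\dots,\la_ie_N$, the integrals $\int z_i^qu_X$ form a matrix $\mathrm{Id}+O(\mu^{1/2})$, as an integration by parts shows. This proves \eqref{R3}.

Put $Q_X[u]=u_X\nabla u-\frac12|\nabla u|^2X$. Since $p=p_s$,
\[
(\Delta u+u^p)u_X=\operatorname{div}\Big(Q_X[u]+\frac{u^{p+1}}{p+1}X\Big).
\]
In $4B_i$ write $v=\la_i^\alpha|x-\xi_i|^{2-N}+\tilde v$ with $\tilde v$ harmonic. Only the mixed terms contribute to the flux of $Q_X[v]$ through $\partial(3B_i)$, and this flux equals $-c_N\la_i^\alpha\tilde v_X(\xi_i)=c_N\partial_i^X(\ep^2F)$. Hence
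\begin{equation}\label{flux}
c_N\partial_i^X(\ep^2\cR)=\int_{\partial(3B_i)}P_X\cdot\nu,\qquad P_X=Q_X[u]-Q_X[v]+\frac{u^{p+1}}{p+1}X,
\end{equation}
and $P_X$ is divergence free outside $\bigcup B_i$. There $|u-v|\le C\ep\mu^{1/2}E$ and $|\Delta(u-v)|\le C\ep\mu^2E/d^2$. Interior gradient estimates on balls $B(x,c\,d(x))$ give
\[
|P_X|\le C\ep^2\mu^{1/2}(E/d)^2\big(|X|+|\tau|d\big)\quad\text{outside }\textstyle\bigcup2B_i .
\]
With Lemma \ref{lem:E} and \eqref{change}, this proves the derivative bounds in \eqref{R1}. For fixed $(\La,\xi)$ it also gives $|\ep\partial_\ep(\ep^2\cR)|\le C\ep^2\mu^{1/2}n$, because $\ep\partial_\ep=\alpha^{-1}\sum\la_i\partial_{\la_i}$. Moreover $\cJ=\frac1N\int u^{p+1}+\frac12\sum c_i^q\int z_i^qu$ shows that $\ep^2\cR\to0$ as $\ep\to0$. Integration in $\ep$ gives the bound for $|\cR|$.

For \eqref{R2} we may assume $s<h_*/2$ if $j\le2$, and $s\le2h_j/\phi$ if $j\ge3$. Take $X=x-y_j$ and apply the divergence theorem to $P_X$ in
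\[
\Omega\cap B(y_j,s)\setminus\Big(\bigcup_i3B_i\cup\bigcup_{\max\{j,2\}<l\le k}B(y_l,R_l)\Big).
\]
By \eqref{Eloc}, $|P_X|\le CM|x-y_j|^{1-N}$ in this set, where $M=\ep^2\mu^{1/2}a_j^2$. The sphere $\partial B(y_j,s)$ contributes $O(M)$ to the flux. So do the boundedly many balls $3B_i$ of the chain through $y_j$ which meet this sphere. The sphere $\partial B(y_l,R_l)$ contributes $O(2^{-l}M)$, since $R_l\le2^{-l}|y_l-y_j|$. On $\partial\Omega$ we have
\[
|P_X\cdot\nu|=\tfrac12\big|\,|\nabla u|^2-|\nabla v|^2\big|\,|X\cdot\nu|\le CM|x-y_j|^{2-N},
\]
which is integrable. What remains are the fluxes \eqref{flux} for $i\in\cT_j(s)$, up to boundedly many terms of size $O(M)$. Their sum is therefore $O(M)$. By Lemma \ref{lem:green}(iii), \eqref{R1} and \eqref{count}, the second terms in \eqref{change} also contribute $O(M)$ in total. This proves \eqref{R2}.
\end{proof}

\section{The variational construction: proof of Theorem \ref{thm:main}}

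\subsection{Almost critical points by linking}\label{sub:link}

Let $\rho(\xi)$ be the largest eigenvalue of the nonnegative symmetric matrix $(g_{il})$. Since $g_{il}\le\rho$, points with $\rho<2$ form a configuration. Put
\[
\cP=\{(\La,\xi):\ \La_i\ge b_i/K,\ \ \xi_i\in D_j\text{ for }i\in I_j,\ \ \rho(\xi)<2\}.
\]
Extend $\cR$ to $\cP$ by replacing its argument $\La_i$ with $b_i\Theta(\La_i/b_i)$. Here $\Theta\le2K$ is smooth and nondecreasing, $\Theta(s)=s$ for $s\le K$, and $\Theta$ is constant for $s\ge2K$. We do not truncate $F$. We take $\ep$ so small that \emph{\eqref{R1} and \eqref{R2} hold on $\cP$ with $\eta$ in place of $C\mu^{1/2}$}, for all $k,n$. Constants are again independent of $K$ and $\kappa$. Given $k$, we always take $n$ large, and in particular $1/n\le\eta\min_{j\le k}a_j^2$.

Let $\ell_j=\log\sum|\xi_i-y_j|^{-1}$, where the sum runs over $I_2$ for $j=1,2$ and over $I_j$ for $j\ge3$. Define
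\[
\Phi=F+\cR-\psi,\qquad\psi=-\log(e^{-\ell_1}+e^{-\ell_2})+\delta(\ell_1+\ell_2)+\sum_{j=3}^ka_j^2\ell_j .
\]
Then $\ell_j\ge0$ and $\delta a_j^2\le\partial\psi/\partial\ell_j\le2a_j^2$. The first term of $\psi$ is within $\log2$ of $\min\{\ell_1,\ell_2\}$.

Call $\xi_i$ \emph{high} if $i\in I_j$, $j\ge3$ and $s_j(\xi_i)\ge h_j$. A direction $\dot z=(\dot\La,\dot\xi)$ is \emph{admissible} at $z\in\cP$ if three conditions hold: $\dot\La_i\ge0$ when $\La_i=b_i/K$; $\dot\xi_i$ does not point outwards when $\xi_i$ is on a wall; and $\dot\xi_i\cdot\nu_j\ge0$ when $\xi_i\in D_j$ is high. Let
\[
\|\dot z\|=\max_i\max\big\{|\dot\La_i|/(b_i+\La_i),\ |\dot\xi_i|/d_i\big\}.
\]

\begin{proposition}\label{prop:link}
There is $c_0>0$ with the following property. If $\delta$ and $1/K$ are small and $\eta\le\min\{\delta,1/(8K)\}$, then for every $k$ and all large $n$ there is $z\in\cP$ such that
\begin{equation}\label{crit}
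\Phi(z)\le-c_0n,\qquad\Phi'(z)\dot z\ge-\|\dot z\|/n\quad\text{for all admissible }\dot z .
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1: the initial family.} Let $t(x)=\log(|x-y_1|/|x-y_2|)$, and parametrize $\gamma$ so that $t(\gamma(\tau))=\tau$ for large $|\tau|$. Label $I_2=\{-n,\dots,n\}$ and $I_j=\{(j,1),\dots,(j,n)\}$. Consider the points with charges $\La_i=b_i/K$ and positions
\[
\begin{aligned}
\xi_i&=\gamma(\tau_i),&&\tau_{-n}<\dots<\tau_0=0<\dots<\tau_n,\\
\xi_{j,i}&=y_j+h_je^{-\tau_{j,i}}\nu_j,&&0<\tau_{j,1}<\dots<\tau_{j,n}.
\end{aligned}
\]
Let $O\subset\R^{|I|-1}$ be the bounded open set of parameters for which $\rho<7/4$ and all entries have modulus less than a large number $\tau_*$. On $\overline O$ the points are separated, so \eqref{count} gives $\min\{\ell_1,\ell_2\}\ge3c_0n$ for some $c_0>0$. Also $F\le2n/K^2$. Hence $\Phi\le-c_0n$ on $\overline O$.

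\textit{Step 2: the dual set.} For a large constant $L$, let $\cB\subset\cP$ be defined by the $|I|-1$ equations
\begin{equation}\label{dual}
t(\xi_i)-t(\xi_0)=iL\quad(i\in I_2\setminus\{0\}),\qquad\log\big(h_j/s_j(\xi_{j,i})\big)=iL .
\end{equation}
If positions satisfy \eqref{dual}, then \eqref{green} gives $g\le Ce^{-N|i-l|L/2}$ for the $i$th and $l$th points of one chain. By \eqref{hj}, the row sums of $(g_{il})$ are then at most $1$. Thus $\rho\le1$ and $F\ge0$ on $\cB$. On $\cB\cap\{|t(\xi_0)|\le nL\}$ all $\ell_j$ are at most $3nL$, so $\Phi\ge-Cn$. If $|t(\xi_0)|=nL$, the numbers $t(\xi_i)$, $i\in I_2$, do not change sign. Then $\min\{\ell_1,\ell_2\}\le\log(Cn)$, and for small $\delta$
\begin{equation}\label{edge}
\Phi\ge-\eta n-\log(Cn)-9\delta nL>-c_0n .
\end{equation}
On the initial family, \eqref{dual} has exactly one solution. It lies in $O$ and has local degree $1$.

\textit{Step 3: the deformation.} Suppose that \eqref{crit} has no solution. Then each point of $\cP\cap\{\Phi\le-c_0n\}$ has an admissible direction of norm $1$ with $\Phi'\dot z<-1/n$. Where $\rho<3/2$, perturb this direction so that the active admissibility conditions are strict. It is then admissible on a neighborhood contained in $\{\rho<3/2\}$. Where $\rho\ge3/2$, there is $i$ with $\sum_lg_{il}\La_l\ge\frac32\La_i$, and we use the direction which only increases $\La_i$. It is admissible everywhere, and $\Phi'\dot z\le-b_i^2/(2K)+\eta b_i^2<-1/n$.

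A partition of unity gives a smooth admissible field with $\|\dot z\|\le2$ and $\Phi'\dot z\le-1/n$, such that $\dot\xi=0$ where $\rho\ge3/2$. Multiply it by a cut-off function which is $1$ if no point is high, and $0$ if $s_j(\xi_i)\ge3h_j/2$ for some $i\in I_j$, $j\ge3$. In finite time the forward trajectories stay in a compact subset of $\cP\cap\{\Phi\le-c_0n\}$, so they exist for all time. A high point stays high.

Let the initial family flow, and consider \eqref{dual} on the part of $O$ where $|t(\xi_0)|<nL$ at the current time. No solution reaches the boundary of this set. Indeed, if $\rho=7/4$ initially, the positions are frozen. If some $\tau_{j,1}=0$, a point is high forever. If some parameter has modulus $\tau_*$, then $\Phi<-Cn$ provided $\tau_*$ is large. Finally, $|t(\xi_0)|=nL$ is excluded by \eqref{edge}. By homotopy invariance of the Brouwer degree, at every time $\sigma$ some trajectory lies in $\cB\cap\{|t(\xi_0)|<nL\}$. It has never had a high point, so $-Cn\le\Phi\le-\sigma/n$. This is impossible for large $\sigma$.
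\end{proof}

\subsection{A priori bounds}\label{sub:apriori}

\begin{proposition}\label{prop:apriori}
The parameters $\delta,K,\kappa,\eta$ can be fixed so that, for every $k$ and all large $n$, each solution of \eqref{crit} has the following properties.
\begin{enumerate}
\item[(i)] $b_i/K<\La_i<Kb_i$ for all $i$.
\item[(ii)] For $j\le k$ and $1/n\le s\le\bar s_j$ there is $i\in\cT_j$ with $d_i\asymp s$. The numbers $\bar s_j>0$ and the implied constants are independent of $k$ and $n$.
\item[(iii)] If $d_i\ge n^{-1/2}$, then $\La_i|\partial_{\La_i}(F+\cR)|+d_i|\nabla_{\xi_i}(F+\cR)|\le Cn^{-1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f_i=\sum_lg_{il}\La_l$. For $i\in I_j$, let $f_i^+$ be the part of this sum coming from the later chains $I_{j+1},\dots,I_k$. Varying $\La_i$ in \eqref{crit} gives
\begin{equation}\label{charge}
(b_i+\La_i)(\La_i-f_i)\ge-2\eta b_i^2,\qquad(b_i+\La_i)|\La_i-f_i|\le2\eta b_i^2\quad\text{if }\La_i>b_i/K .
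\end{equation}
In particular $f_i\le\La_i+2\eta b_i$ and $|\La_i-f_i|\le b_i$.

\textit{Step 1: upper bounds in the tails.} We claim that, with a constant $C_1$ and for $\eta\le1/C_1$,
\begin{equation}\label{upper}
\La_i+f_i\le C_1a_j\quad(i\in\cT_j,\ j\ge1),\qquad\sum_{i\in I_j}f_i^+\le C_1\eta a_j\quad(j\ge2).
\end{equation}
We argue by downward induction on $j$. By \eqref{hj}, the second bound follows from the first bound for the later tails. Let $i_0$ maximize $\La_i+f_i$ over $\cT_j$, and call the maximum $A$. Move the chain containing $i_0$ along the field \eqref{V} with $h=2s_j(\xi_{i_0})$. This direction is admissible, and $\chi(\xi_{i_0})\ge c$.

Every moving point has charge at most $CA$, since it either belongs to $\cT_j$ or satisfies $g_{ii_0}\ge c$. So the pairs involving later chains contribute at most $Ca_jA$ to $\dot F$. By \eqref{Vineq}, the other pairs contribute at most $-c\La_{i_0}(f_{i_0}-f_{i_0}^+)$. Clearly $|\dot\psi|\le Ca_j^2$. The set of moving points differs from $\cT_j(h/2)$ by boundedly many points, and $|V(\xi_i)-(\xi_i-y_j)|\le C(d_i/h)^\theta d_i$ on it. Hence \eqref{R1}, \eqref{R2} and \eqref{count} give $|\dot\cR|\le C\eta a_j^2$. Now \eqref{crit} yields $\La_{i_0}f_{i_0}\le Ca_j(a_j+A)$, with $C$ independent of $C_1$. As $|\La_{i_0}-f_{i_0}|\le a_j$, we get $A\le Ca_j$, which defines $C_1$ and closes the induction.

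\textit{Step 2: lower bounds in long tails.} Call $\cT_j$ \emph{long} if it has a point within $1/n$ of $y_j$. By \eqref{count}, all tails with $j\ge3$ are long, and so is at least one of $\cT_1,\cT_2$. Put $h_1=h_2=c_1\delta$ with a small constant $c_1$, and call $i\in\cT_j$ \emph{deep} if $|\xi_i-y_j|<h_j$.

Let $\cT_j$ be long, let $i$ be deep, and put $T=\cT_j(|\xi_i-y_j|)$. Set
\[
\beta=\sum_{l'}\La_{l'}d_{l'}^{N/2}|\xi_{l'}-y_j|^{-N},
\]
where $l'$ runs over the indices outside $T$ in the same or an earlier chain. For $l\in T$ we have $|\xi_l-\xi_{l'}|\asymp|\xi_{l'}-y_j|$. So these indices contribute $\asymp\beta d_l^{N/2}$ to $f_l$.

The direction $\dot\xi_l=y_j-\xi_l$, $l\in T$, is admissible because no point of $T$ is high. Since the tail is long, \eqref{count} gives $\dot\ell_j\ge c$, and so $\dot\psi\ge(c\delta-Ch_j)a_j^2$. By Lemma \ref{lem:green}(iii) and the dilation invariance of $g_0$, pairs inside $T$ contribute $O(h_ja_j^2)$ to $\dot F$. The later chains and $\dot\cR$ contribute $O(\eta a_j^2)$, by \eqref{upper} and \eqref{R2}. The remaining pairs contribute at most $Ca_j\beta d_i^{N/2}$. For small $c_1$ and $\eta\le c\delta$, we deduce from \eqref{crit} and then \eqref{charge} that
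\begin{equation}\label{tension}
\beta d_i^{N/2}\ge c\delta a_j,\qquad\La_i\ge c\delta a_j .
\end{equation}
If $\cT_j\ne T$, let $i'$ be a point of $\cT_j\setminus T$ nearest to $y_j$. Then $\beta d_{i'}^{N/2}\le C(\La_{i'}+f_{i'})\le Ca_j$, so
\begin{equation}\label{gap}
(d_i/d_{i'})^{N/2}\ge c\delta .
\end{equation}

\textit{Step 3: the upper bound in the interior.} Let $\cC=I_2\setminus(\cT_1\cup\cT_2)$. These points are boundedly many and lie in a fixed compact subset of $\Omega$. We claim that, if $\eta\le c\delta^2$, then $A=\max_\cC\La_i$ is bounded by a constant $C_\delta$.

Suppose that $A\to\infty$ along a sequence. By \eqref{charge}, $\La_i\asymp f_i\asymp A$ on $\cC$. No point of $\cC$ is on the wall. Indeed, by \eqref{wall} and \eqref{upper}, moving it along $d\nabla d$ would give $\dot\Phi\le-cA^2+CA$.

Let $M=\sum_{i\in\cC,\,l\notin\cC}g_{il}\La_i\La_l$. On each tail $\cT_j$, the contribution of $\cC$ to $f_l$ is comparable to a multiple of $d_l^{N/2}$ and is at most $C_1a_j$. By \eqref{count}, $M\le C\sum a_j^2\le C$. For $l\in\cT_1\cup\cT_2$ this contribution is $\asymp Ad_l^{N/2}$, so $d_l\le CA^{-2/N}$ and all these points are deep. Apply \eqref{tension} to the outermost point of a long tail $\cT_j$, $j\le2$. The other tail contributes $O(1)$ to $\beta$, hence $o(1)$ to $\beta d_i^{N/2}$. Therefore $M\ge c\delta^2$.

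Let $F_\cC$ be the function $F$ formed with the points of $\cC$ only. By \eqref{charge} and \eqref{crit},
\[
2F_\cC=\sum_{i\in\cC}\La_i(\La_i-f_i)+M\in[c\delta^2,C],\qquad\La_i|\partial_{\La_i}F_\cC|+|\nabla_{\xi_i}F_\cC|\le C\quad(i\in\cC).
\]
Since $F_\cC$ is quadratic in $\La$, at the point $\hat z=(\La_i/A,\xi_i)_{i\in\cC}$ we have
\[
c\delta^2A^{-2}\le F_\cC(\hat z)\le CA^{-2},\qquad|\nabla F_\cC(\hat z)|\le CA^{-2}.
\]
Along a subsequence $|\cC|$ is constant and $\hat z$ converges to a zero of $F_\cC$ with distinct interior positions. The function $H$ is harmonic on $\Omega\times\Omega$, so $F_\cC$ is real analytic. The \L ojasiewicz inequality \cite{L} states that near a zero of a real analytic function $f$ one has $|f|^\vartheta\le C|\nabla f|$ for some $\vartheta\in(0,1)$. Thus $A^{2-2\vartheta}$ is bounded, a contradiction.

\textit{Step 4: both $\cT_1$ and $\cT_2$ are long.} For the outermost deep point of a long tail, Steps 1 and 3 bound $\beta$ independently of $k,n$. By \eqref{tension}, this point has $d_i\ge\bar s_j>0$, where $\bar s_1,\bar s_2$ depend only on $\delta$. With \eqref{gap}, this proves (ii) for long tails. It also gives $\ell_j\le Cn\log(1/\delta)$ for large $n$. This bound is trivial for a tail which is not long, as then $\ell_j\le\log(Cn)$.

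By \eqref{charge}, $2F=\sum\La_i(\La_i-f_i)\ge-C\eta n$. Since $\sum_{j\ge3}a_j^2\le\eta\le\delta$,
\[
c_0n\le-\Phi\le\min\{\ell_1,\ell_2\}+Cn\,\delta\log(1/\delta).
\]
We now fix $\delta$ so that $C\delta\log(1/\delta)\le c_0/2$, and allow constants to depend on it. Then both tails are long, and (ii) holds. A point of $I_2$ which is not deep has $g_{il}\ge c$ for some deep $l$. So $\La_i\ge c$ on all of $I_2$ if $\eta$ is small.

\textit{Step 5: all points of $I_j$, $j\ge3$, are deep.} Put
\[
\beta_j(y)=\sum_{l\in I_2\cup\dots\cup I_{j-1}}\La_ld_l^{N/2}|\xi_l-y|^{-N}.
\]
Fix $j\ge3$, and assume the claim for the chains $I_m$ with $3\le m<j$. By Step 4, $\beta_3(y_j)^2\ge c\Pi_3(y_j)\ge c$. For each such $m$ with $|y_j-y_m|\le R_m$ we show that
\begin{equation}\label{incr}
\beta_{m+1}(y_j)^2\ge\beta_m(y_j)^2+c\,\pi_m(y_j)^2 .
\end{equation}
Let $i$ be the outermost point of $I_m$. If $|y_j-y_m|\le d_i$, then \eqref{gap} provides a point $l\in I_m$ with $d_l\asymp|y_j-y_m|$. By \eqref{tension}, it contributes at least $c\pi_m(y_j)$ to $\beta_{m+1}(y_j)$. If $|y_j-y_m|>d_i$, then by \eqref{tension} the point $i$ contributes at least
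\[
c\,a_md_i^{N/2}|y_j-y_m|^{-N}\ge c\,\pi_m(y_j)^2/\beta_m(y_m),
\]
and $\beta_m(y_m)\asymp\beta_m(y_j)$ by the choice of $R_m$. Both cases give \eqref{incr}.

For the other $m$ we have $\pi_m(y_j)\le2^{-m}$. Summing gives $\beta_j(y_j)^2\ge c\Pi_j(y_j)$, with $c$ independent of $j$ and $\kappa$. By \eqref{upper} and \eqref{aj}, every $i\in I_j$ satisfies
\[
C_1a_j\ge f_i\ge c\beta_j(y_j)d_i^{N/2}\ge c\,\kappa^{-1/2}a_j(d_i/h_j)^{N/2}.
\]
For small $\kappa$ this forces $i$ to be deep, and the induction is complete.

\textit{Step 6: conclusion.} We have shown that $cb_i\le\La_i\le Cb_i$ with constants independent of $K$. Fixing $K$ large gives (i). No point is high. If $d_i\ge n^{-1/2}$, then $d_i|\nabla_{\xi_i}\psi|\le Cb_i^2n^{-1/2}$, because $e^{\ell_j}\ge n$ for all $j$. If such a point were on a wall, moving it along $d\nabla d$ would give, by \eqref{wall} and \eqref{upper},
\[
\dot\Phi\le(-c+C\eta+Cn^{-1/2})b_i^2 .
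\]
For small $\eta$ this contradicts \eqref{crit}. So all variations of $(\La_i,\xi_i)$ are admissible, and (iii) follows from \eqref{crit}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix the parameters as above, and fix a small $\ep$. Let $n\to\infty$. Take $k=|Y|$ if $Y$ is finite, and otherwise let $k\to\infty$ so slowly that Propositions \ref{prop:link} and \ref{prop:apriori} apply. Let $u_n$ be the solution of \eqref{proj} at a point satisfying \eqref{crit}. By Proposition \ref{prop:apriori}(i), the truncation $\Theta$ is inactive there.

\textit{The limit equation.} A compact subset of $\overline\Omega\setminus S$ meets only balls $B_i$ with $d_i$ bounded below, and these belong to finitely many chains. By \eqref{W} and Lemma \ref{lem:E}, $u_n$ is bounded on it. By \eqref{R3} and Proposition \ref{prop:apriori}(iii), the terms $c_i^qz_i^q$ tend to zero uniformly there. Elliptic estimates give a subsequence converging in $C^1_{\rm loc}(\overline\Omega\setminus S)$. The limit $u\ge0$ lies in $C^2(\overline\Omega\setminus S)$, solves $-\Delta u=u^p$, and vanishes on $\partial\Omega\setminus S$.

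\textit{The singularities.} We have $u_n\ge c\ep E$. By Proposition \ref{prop:apriori}(ii), $E\ge c\,d\,\pi_j$ where $1/n\le|x-y_j|\le\bar s_j$. This gives \eqref{rate}, and $u>0$ by the strong maximum principle. If $y_j$ is isolated in $S$, then near $y_j$ we have $\sum_l\pi_l\le C_j\pi_j$, and all nearby balls $B_i$ belong to $\cT_j$. Hence $u_n\le C_{\ep,j}\,d\,\pi_j$ there, by \eqref{W} and Lemma \ref{lem:E}.

\textit{The very weak formulation.} Outside $\bigcup B_i$, Lemma \ref{lem:E} and Jensen's inequality give
\[
d\,|\Delta u_n|\le C\ep\,dE^p\le C\ep\sum_ja_j|x-y_j|^{-N/2},
\]
and the right side is a fixed integrable function. In $B_i$ we have $|\Delta u_n|\le CU_i^p$, so $\int_{B_i}d\,|\Delta u_n|\le C\ep b_id_i^{N/2}$. By \eqref{count}, the sum of these integrals over $d_i\le s$ is at most $C\ep s^{N/2}$. Therefore $-d\,\Delta u_n\to d\,u^p$ in $L^1(\Omega)$. Since $\|\G f\|_{L^1}\le C\|df\|_{L^1}$, also $u_n\to u$ in $L^1(\Omega)$. Passing to the limit in $\int u_n\Delta\zeta=\int\zeta\Delta u_n$ shows that $u$ is a very weak solution.

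The same bounds give $0<\|u\|_{L^1}\le C\ep$. As $\ep$ can be arbitrarily small, there are infinitely many solutions.
\end{proof}

\section{A single singular point: proof of Theorem \ref{thm:one}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Suppose that $u$ exists, and take $y=0$. On $\Sigma_\la=\Omega\cap\{|x|>\la\}$ define $u_\la(x)=(\la/|x|)^{N-2}u(\la^2x/|x|^2)$. Since $p\ge p_s$, we have $-\Delta u_\la\ge u_\la^p$, and $u_\la\ge u$ on $\partial\Sigma_\la$. By the maximum principle for sets of small measure \cite{BN}, $u_\la\ge u$ in $\Sigma_\la$ for $\la$ near $\max_{\overline\Omega}|x|$.

Suppose that this inequality holds down to some $\la_0>0$. Let $x^*$ be a point of largest norm in the closure of a component of $\Sigma_{\la_0}$. Then $x^*\in\partial\Omega$, with outer normal $x^*/|x^*|$. So $sx^*\in\Omega$ for $s$ slightly less than $1$, and hence for all $s\in(0,1)$. Thus $u_{\la_0}(x^*)>0=u(x^*)$, and the strong maximum principle gives $u_{\la_0}>u$ in $\Sigma_{\la_0}$. The small measure principle then extends the inequality below $\la_0$. So it holds for all $\la>0$, which means that $|x|^\alpha u$ is nonincreasing along rays. In particular, for a ball $B\Subset\Omega$,
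\begin{equation}\label{cone}
u\ge c|x|^{-\alpha}\quad\text{on }\bigcup_{0<s\le1}sB .
\end{equation}

The minimum of $u^{p-1}$ on $sB$ is at most the first Dirichlet eigenvalue $Cs^{-2}$ of that ball. If $p>p_s$, then $\alpha(p-1)>2$, and this contradicts \eqref{cone}.

If $p=p_s$, then $-\alpha u-x\cdot\nabla u$ is a nonnegative solution of the linearized equation. It is not zero, since $u$ vanishes at the far end of a ray. So it is positive, and $\int|\nabla\varphi|^2\ge p\int u^{p-1}\varphi^2$ for $\varphi\in H_0^1(\Omega)$. Take $\varphi=u\zeta^{N/2}$, where $\zeta=0$ on $B(0,s)$, $\zeta=1$ outside $B(0,2s)$ and $|\nabla\zeta|\le2/s$. Using the equation and H\"older's inequality, we get
\[
(p-1)\int u^{p+1}\zeta^N\le C\int u^2\zeta^{N-2}|\nabla\zeta|^2\le C\Big(\int u^{p+1}\zeta^N\Big)^{(N-2)/N},
\]
with $C$ independent of $s$. Hence $u\in L^{p+1}(\Omega)$, which again contradicts \eqref{cone}.
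\end{proof}

\end{document}
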